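\documentclass{amsart}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\dk}{\mathrm{det}_\kappa}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\blue}[1]{\textcolor{blue}{#1}}
\newcommand{\red}[1]{\textcolor{red}{#1}}

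\title[Integral Khovanov homology of alternating links in $I$-bundles]{Integral Khovanov homology of alternating links in $\RP^3$ and other $I$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyle and Spyropoulos proved that the mod 2 Khovanov homology of an alternating link in $\RP^3$ is determined by its Jones polynomial and two signatures. We compute the integral Khovanov homology of every link with a connected alternating diagram, in the orientable $I$-bundle over any compact surface. All torsion has order two. In $\RP^3$, the answer depends only on the Jones polynomial, signatures, and linking numbers, and it holds for quasi-alternating links as well. Over a surface with infinite fundamental group, the answer involves a new graph polynomial, a truncation of the convolution formula for the Tutte polynomial. Such an ingredient is necessary: over every such surface there are two alternating links with the same skein bracket and signatures but different mod 2 Khovanov homology.
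\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kho} was extended by Asaeda, Przytycki, and Sikora \cite{APS} to links in the orientable $I$-bundle over a compact connected surface $\Sigma$. When $\Sigma=\RP^2$, the bundle is $\RP^3$ minus a ball, and integer coefficients require the sign conventions of \cite{Man,Gab,MW}. In $S^3$, the homology of a non-split alternating link is completely understood. By Lee \cite{Lee} and Shumakovitch \cite{Shu}, it lies on two diagonals, its torsion has order two, and it is determined by the Jones polynomial, the signature, and the linking numbers. Our goal is an equally complete answer over every other surface. Throughout, alternating diagrams are assumed to be connected, and $\F:=\Z/2\Z$.

We begin in $\RP^3$. A nullhomologous link $L\subset \RP^3$ has two checkerboard colorings. Each coloring $\kappa$ determines a signature $\sigma_\kappa(L)$ and a summand $\Kh_\kappa(L)$ of the homology, whose graded Euler characteristic we denote by $\hat J_\kappa(q)$. The two summands are the parts of $\Kh(L)$ in even and in odd quantum degree. Boyle and Spyropoulos \cite[Theorem 1.1]{BS} proved that for a non-local alternating link, $\Kh(L;\F)$ occupies exactly the four diagonals $j-2i=-\sigma_\kappa(L)\pm1$, and is therefore determined by the Jones polynomial and the two signatures. Their running example is the knot $3_1\subset\RP^3$, which has signatures $0$ and $1$. Over the integers, its two summands look as follows.
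\[
\begin{array}{|c||c|c|c|c|}
\hline
2 & & & & \red{\Z}\\ \hline
1 & & & \blue{\Z} & \\ \hline
0 & & & & \red{\Z/2}\\ \hline
-1 & & \blue{\Z} & \blue{\Z} & \\ \hline
-2 & & & \red{\Z} & \\ \hline
-3 & & \blue{\Z/2} & & \\ \hline
-4 & & & & \\ \hline
-5 & \blue{\Z} & & & \\ \hline\hline
j\,/\,i & -2 & -1 & 0 & 1\\ \hline
\end{array}
\]
The table is assembled from the pawn and knight pieces familiar from $S^3$:
\begin{align*}
\mathsf P(i,\sigma)&=\Z_{(i,\,2i-\sigma-1)}\oplus\Z_{(i,\,2i-\sigma+1)},\\
\mathsf K(i,\sigma)&=\Z_{(i,\,2i-\sigma-1)}\oplus(\Z/2)_{(i+1,\,2i-\sigma+1)}\oplus\Z_{(i+1,\,2i-\sigma+3)}.
\end{align*}
Given Laurent polynomials $\Pi=\sum p_iu^i$ and $\Theta=\Pi+(1+u)\sum r_iu^i$ with integers $p_i,r_i\ge0$, set
\[
\cE(\Theta,\Pi,\sigma)=\bigoplus_i \mathsf P(i,\sigma)^{\oplus p_i}\oplus \mathsf K(i,\sigma)^{\oplus r_i}.
\]
Whenever this notation appears in a statement, it is part of the claim that $\Theta$ has this form.

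Boyle and Spyropoulos ask what a quasi-alternating link in $\RP^3$ should be. We propose a notion in Definition \ref{def:qa}. It is a condition on one coloring at a time, and it gives the following integral strengthening of their theorem.

\begin{theorem}\label{thm:rp3}
Let $L\subset\RP^3$ be an oriented nullhomologous link with $\ell$ components which is quasi-alternating for the coloring $\kappa$, and put $\sigma=\sigma_\kappa(L)$. Then
\[
\Kh_\kappa(L;\Z)\cong\cE(\Theta,\Pi,\sigma),
\]
where $\Theta$ and $\Pi$ are given by
\[
\hat J_\kappa(q)=(q+q^{-1})\,q^{-\sigma}\,\Theta(-q^2)
\qquad\text{and}\qquad
\Pi(u)=\sum_{L'}u^{2\lk(L',L-L')}.
\]
The sum is over the sublinks $L'$, possibly empty, which omit a fixed component and satisfy $2\lk(L',L-L')\equiv \ell+\sigma+1 \pmod 2$. A non-local alternating link is quasi-alternating for both colorings.
\end{theorem}

In particular, the Jones polynomial and signatures of an alternating knot in $\RP^3$ determine its integral homology.

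Apart from $S^2$, $\mathbb D^2$, and $\RP^2$, every compact connected surface has infinite fundamental group, and new behavior appears. Let $\Sigma$ be such a surface, possibly non-orientable and possibly with boundary. A connected diagram $D\subset\Sigma$ is \emph{alternating} if its regions are checkerboard colored so that the $B$-resolution of each crossing joins the two black corners. Let $G_-$ and $G_+$ be the black and white Tait graphs, and let $\chi_-$ and $\chi_+$ be the total Euler characteristics of the black and white regions. If $D$ has $n_\pm$ crossings of sign $\pm$, its writhe is $w=n_+-n_-$, and we put
\[
\sigma_-=\chi_--n_+-1\qquad\text{and}\qquad \sigma_+=1+n_--\chi_+.
\]
These are the usual expressions for the two signatures of an alternating diagram; cf.\ \cite{GL,BCK,BS}.

A set $F$ of edges of a Tait graph $G$ spans a subsurface of $\Sigma$, made of all the regions of that color and one band for each edge in $F$. We call $F$ \emph{local} if each component of this subsurface lies in a disk. Writing $T$ for the Tutte polynomial, we define the \emph{local Tutte polynomial}
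\begin{equation}\label{eq:theta}
\theta_G(x,y)=\sum_{F\text{ local}}T_{G/F}(x,0)\,T_F(0,y),
\end{equation}
and set
\[
\Theta_\pm(u)=u^{w+\sigma_\pm}\,\theta_{G_\pm}(u^{\pm1},u^{\mp1}).
\]
Call a Kauffman state \emph{bipartite} if its circles can be labeled $0$ or $1$ so that the two strands at every resolved crossing have different labels. Let $\Pi_-$ (resp.\ $\Pi_+$) be the sum of $u^i$ over the bipartite states whose black (resp.\ white) surface is local, where $i$ is the homological degree of the state.

The homology of \cite{APS} has gradings $(i,j,s)$, where $j$ ignores the non-contractible circles and $s$ records their labels. We add a fourth grading $m$: erase the contractible circles of a state by recoloring the disks they bound, and let $m$ be the Euler characteristic of the black surface that remains.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact connected surface with infinite fundamental group, and let $L$ be an oriented link with an alternating diagram in $\Sigma$. Then
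\[
\Kh(L;\Z)\cong M\oplus\cE(\Theta_-,\Pi_-,\sigma_-)\oplus\cE(\Theta_+,\Pi_+,\sigma_+).
\]
The last two summands lie in $(s,m)=(0,0)$ and $(s,m)=(0,\chi(\Sigma))$ respectively. The group $M$ is free abelian and is supported on $j-2i=m-\sigma_--1$.
\end{theorem}

For fixed $(j,s,m)$, the group $M$ lives in a single homological degree. Its ranks can therefore be read from the graded Euler characteristic, which is a Kauffman state sum. So Theorem \ref{thm:main} computes the homology completely.

\begin{corollary}\label{cor:torsion}
Over any compact connected surface, all torsion in the Khovanov homology of an alternating link has order two. If $\pi_1(\Sigma)$ is infinite and each color has a region which is not a disk, then the homology is free and is supported on $j-2i=m-\sigma_--1$.
\end{corollary}

One might hope to eliminate $\theta$, so that the theorem of Boyle and Spyropoulos would hold in its original form over all surfaces. It does so only over $S^2$, $\mathbb D^2$, and $\RP^2$.

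\begin{theorem}\label{thm:sharp}
On every compact connected surface with infinite fundamental group, there are two oriented alternating diagrams with $16$ crossings which have the same Kauffman bracket in the skein module, the same $(j,s,m)$-graded Euler characteristic, and the same writhe, linking numbers, and signatures $\sigma_\pm$, but whose bigraded Khovanov homologies over $\F$ are not isomorphic.
\end{theorem}

\subsection{Relation to earlier work}

Besides \cite{BS}, the closest result is due to Roberts \cite{Rob}. He proved that the mod 2 homology of an alternating link in the thickened annulus lies on one diagonal when the link meets a meridional disk an odd number of times. This is the annular, mod 2 case of the second statement of Corollary \ref{cor:torsion}. Karimi \cite{Kar} bounded the support of a different theory, virtual Khovanov homology, for alternating links on closed orientable surfaces.

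The proof of Theorem \ref{thm:rp3} adapts known methods from $S^3$: the quasi-alternating induction of Ozsv\'ath--Szab\'o \cite{OS} and Manolescu--Ozsv\'ath \cite{MO}, the universal complex of Naot \cite{Nao}, and the idempotent splitting of Bar-Natan--Morrison \cite{BNM}. The use of the Manolescu--Willis deformation for alternating links is suggested in \cite{BS}.

Theorem \ref{thm:main} needs a different idea, because for general $\Sigma$ the differential in the spanning tree model of Champanerkar--Kofman \cite{CK} and Wehrli \cite{Weh} need not vanish, even over $\F$. Without the word ``local,'' (\ref{eq:theta}) is the convolution formula for $T_G$ of Kook--Reiner--Stanton \cite{KRS} and \'Etienne--Las Vergnas \cite{ELV}. We lift that formula to a filtration on a complex quasi-isomorphic to the Khovanov complex. The graded pieces are indexed by the sets $F$, and we show that only the local ones have homology above the main diagonal.

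\subsection*{Article outline}

\begin{itemize}
\item In \S\ref{s:background}, we recall the Khovanov complexes and give a criterion for a complex to consist of pawns and knights.
\item In \S\ref{s:qa}, we define quasi-alternating links in $\RP^3$ and prove Theorem \ref{thm:rp3}.
\item In \S\ref{s:tutte}, we discuss the local Tutte polynomial and the geometry of states.
\item In \S\ref{s:convolution}, we construct the filtration and prove Theorem \ref{thm:main} and Corollary \ref{cor:torsion}.
\item In \S\ref{s:rotor}, we prove Theorem \ref{thm:sharp}.
\end{itemize}

\section{Background}\label{s:background}

Let $D\subset\Sigma$ be a diagram with crossing set $E$. An \emph{arc} of $D$ is an edge of the underlying four-valent graph or a crossingless component. We identify a Kauffman state with its set $K\subseteq E$ of $B$-resolved crossings, and abbreviate $K\cup\{e\}$ to $K+e$. A circle of $K$ is \emph{trivial} if it bounds a disk, and \emph{essential} otherwise. The chain group of $K$ is
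\[
C(K)=U_K\otimes A_K,\qquad A_K=\Z[X_c: c\text{ trivial}]/(X_c^2),
\]
where $U_K$ is a tensor product of one copy of $\Z\langle z_+,z_-\rangle$ for each essential circle. We set $X_c=0$ when $c$ is essential. A generator of degree $\deg$ in the variables $X_c$ has
\[
i=|K|-n_-\qquad\text{and}\qquad j=i+w+\#\{\text{trivial circles of }K\}-2\deg.
\]
Poincar\'e polynomials record ranks by homological degree, in the variable $u$.

\subsection{Khovanov homology in $I$-bundles}\label{ss:aps}

Suppose that $\pi_1(\Sigma)$ is infinite. In the above notation, the edge maps $d_e\colon C(K)\to C(K+e)$ of \cite[\S4]{APS} are the following.
\begin{enumerate}[label=(\alph*)]
\item If a trivial circle $c$ merges with a circle $c'$, set $X_c=X_{c'}$.
\item If a circle splits into a trivial circle $c$ and a circle $c'$, transfer its label to $c'$ and multiply by $X_c+X_{c'}$.
\item If a trivial circle becomes two essential circles, or one, send $X\mapsto0$ and $1\mapsto\eta$, where $\eta=z_+\otimes z_-+z_-\otimes z_+$ or $\eta=z_++z_-$ respectively.
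\item If two essential circles, or one, become a trivial circle, send each term of $\eta$ to $X$ and any other labeling to $0$.
\end{enumerate}
An essential circle keeps its label in (a) and (b), and all other edge maps vanish. The resulting cube commutes, and the homology of its total complex $C(D)$ is the link invariant $\Kh(L;\Z)$ \cite[\S\S5--6]{APS}. The grading $s$ is the signed sum of the isotopy classes of the essential circles which do not bound M\"obius bands.

Two properties are immediate from the list. First, for each arc $a$, the variable $X_a$ of the circle through $a$ commutes with every edge map. Second, the complex of the mirror image is dual to $C(D)$, with $1$ and $X$ exchanged and with each $X_a$ self-adjoint.

\subsection{Khovanov homology in $\RP^3$}\label{ss:rp3}

Let $D\subset\RP^2$ represent a nullhomologous link, so that all circles of all states are trivial. We use the complex of \cite{Gab} and \cite[\S2]{MW}, whose sign rules amount to the following. The variables belong to oriented circles, and reversing $c$ replaces $X_c$ by $-X_c$. An edge taking one circle to one circle has map zero. For a merge or a split, orient the circles involved so that the orientations before and after agree on every arc; the edge map is then (a) or (b), up to an overall sign. The same formulas define a complex if the relations $X_c^2=0$ are replaced by $X_c^2=t$ over $\Z[t]$ \cite[\S2]{MW}. In either version, $X_a$ is a chain map for each oriented arc $a$.

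Fix a checkerboard coloring $\kappa$. Exactly one complementary region of a state is non-orientable, and we call the state a \emph{$\kappa$-state} if that region is white. Merges and splits preserve its color. Hence the $\kappa$-states span a direct summand $C_\kappa(D)$, with homology $\Kh_\kappa$, and the opposite coloring gives the complementary summand.

\subsection{Thin complexes}\label{ss:thin}

Fix an arc $p$, and let $K$ be a state whose circles are all trivial. In the ring $\Z[t,X_c]/(X_c^2-t)$, put
\[
h=2X_p,\qquad y_c=X_p-X_c,
\]
and let $\widetilde A_K$ be the subring that these elements generate. Then $y_c^2=hy_c$. The squarefree monomials in the $y_c$ with $p\not\subset c$ form a basis of the whole ring over $\Z[X_p]$, and a basis of $\widetilde A_K$ over $\Z[h]$. Therefore
\begin{equation}\label{eq:basechange}
A_K=\widetilde A_K\otimes_{\Z[h]}\Z[X_p]/(X_p^2),\qquad h\mapsto 2X_p.
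\end{equation}
These subrings are preserved by merges, by splits (as $X_c+X_{c'}=h-y_c-y_{c'}$), and by reversing a circle not through $p$ (which sends $y_c$ to $h-y_c$).

Setting $h=1$ makes each $y_c$ idempotent. Thus $\widetilde A_K/(h-1)$ has a basis of orthogonal idempotents, one for each labeling of the circles by $y_c\in\{0,1\}$ with $y_p=0$. A merge kills the labelings in which the two merging circles disagree. Otherwise, merges and splits send a labeling to $\pm$ the labeling which agrees with it on every arc.

\begin{lemma}\label{lem:thin}
Let $\widetilde N$ be a finitely generated complex of graded free $\Z[h]$-modules, where $h$ has $j$-degree $-2$, and let $N=\widetilde N\otimes_{\Z[h]}\Z[X]/(X^2)$ with $h\mapsto2X$. Suppose that
\begin{enumerate}
\item the homology of $\widetilde N/(h)$ is free, lies on $j-2i=1-\sigma$, and has Poincar\'e polynomial $\Theta$;
\item the homology of $\widetilde N/(h-1)$ is free and has Poincar\'e polynomial $\Pi$.
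\end{enumerate}
Then $H(N)\cong\cE(\Theta,\Pi,\sigma)$. Moreover, $X$ maps the upper diagonal of $H(N;\F)$ isomorphically to the lower one, and each has Poincar\'e polynomial $\Theta$.
\end{lemma}

\begin{proof}
By (1), $\widetilde N/(h)$ is the direct sum of its homology $P$ and copies of $\Z\xrightarrow{1}\Z$. Cancel the corresponding entries of $\widetilde N$ by Gaussian elimination. Since $P$ lies on one diagonal, the result is $(P\otimes\Z[h],h\partial)$ for a differential $\partial$ on $P$. By (2), the homology of $(P,\partial)$ is free, so $(P,\partial)$ is a sum of copies of $\Z$, counted by $\Pi$, and copies of $\Z\xrightarrow{1}\Z$. Hence $N$ is $X$-linearly homotopy equivalent to a sum of copies of $\Z[X]/(X^2)$ and of cones of $2X$ on $\Z[X]/(X^2)$. These give the pawns and the knights, and their differentials vanish mod 2.
\end{proof}

\section{Quasi-alternating links in $\RP^3$}\label{s:qa}

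\subsection{Signatures and determinants}

Let $D\subset\RP^2$ be a diagram with a coloring $\kappa$, and let $G$ be its black Tait graph. As in \cite{BS}, an edge is \emph{positive} if the $A$-resolution joins its black corners, and \emph{negative} otherwise. Let $e_+$ be the number of positive edges. Give positive edges weight $\omega_e=-1$ and negative edges weight $\omega_e=1$. Let $\sig(G)$ be the signature of the Goeritz form $\sum_{e=ab}\omega_e(x_a-x_b)^2$ on real functions on the vertices, and define
\[
\hat\sigma(D)=\sig(G)+e_+,\qquad \sigma_\kappa=\hat\sigma(D)-n_+.
\]
For the two colorings of a non-local alternating diagram, this gives $v(G_-)-n_+-1$ and $1+n_--v(G_+)$, where $v$ counts vertices. These are the signatures of \cite[\S2.2]{BS}.

\begin{lemma}\label{lem:invariance}
Both $\sigma_\kappa$ and $\Kh_\kappa$ are invariant under Reidemeister moves, with the coloring carried along.
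\end{lemma}

\begin{proof}
Let $\chi_B$ be the total Euler characteristic of the black regions. The number of circles of a state has the parity of the Euler characteristic of its black surface exactly when that surface is orientable. It follows that $C_\kappa(D)$ is the part of $C(D)$ with $j\equiv\chi_B+e_++n_+\pmod2$. Since $\Kh$ is invariant, it suffices to check this parity and $\sigma_\kappa$. The Reidemeister moves have the following effects on $G$.
\[
\begin{array}{l|cccc}
 & \sig & \chi_B & e_+ & n_+\\ \hline
\text{add a negative pendant edge} & 1&1&0&1\\
\text{add a positive pendant edge} & -1&1&1&0\\
\text{add a negative loop} & 0&0&0&0\\
\text{add a positive loop} & 0&0&1&1\\
\text{add two opposite edges in parallel} & 0&0&1&1\\
\text{insert two opposite edges in series} & 0&2&1&1\\
\text{replace a star of total weight }\epsilon=\pm1\text{ by a triangle} & -\epsilon&-1&\epsilon&0
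\end{array}
\]
The first column is the classical computation \cite{GL}. In the series move the form gains a hyperbolic plane, or a null vector if the two outer vertices coincide. In the last move one completes the square at the center of the star. Every row preserves both quantities.
\end{proof}

Let $\dk$ be the absolute value of $\hat J_\kappa(q)/(q+q^{-1})$ at $q=\sqrt{-1}$. Only the $\kappa$-states with one circle contribute, and these are the states whose black surface is a disk. So $\dk=0$ unless all black regions are disks. In that case the contributing states correspond to the spanning trees $S$ of $G$, and have $|K|=v(G)-1+e_+-2e_+(S)$. Thus
\begin{equation}\label{eq:det}
\dk=|\tau(G)|,\qquad \tau(G)=\sum_S\prod_{e\in S}\omega_e.
\end{equation}
By the matrix-tree theorem, $\tau(G)$ is the determinant of the Goeritz form modulo constant functions.

\begin{definition}\label{def:qa}
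The \emph{quasi-alternating} pairs $(L,\kappa)$ form the smallest class with the following properties.
\begin{enumerate}
\item If $(L,\kappa)$ has a diagram whose black regions are disks and whose Tait graph is connected and consists of bridges and loops, then it is quasi-alternating.
\item If the two resolutions $D_A,D_B$ at a crossing of a diagram $D$ are quasi-alternating for the inherited colorings, and $\dk(D)=\dk(D_A)+\dk(D_B)$, then $(D,\kappa)$ is quasi-alternating.
\end{enumerate}
\end{definition}

The pairs in (1) have $\dk=1$, so every quasi-alternating pair has $\dk>0$.

\begin{example}
The polynomial $\hat J_\kappa$ is multiplied by the normalized Jones polynomial of $L'$ under connected sum with $L'\subset S^3$. By induction, summing with a quasi-alternating link in $S^3$ preserves Definition \ref{def:qa}. So the sum of $3_1\subset\RP^3$ with $8_{21}\subset S^3$ is quasi-alternating for both colorings. The Jones polynomial of $8_{21}$ has an extreme coefficient $2$, so both polynomials $\hat J_\kappa$ of the sum have an even coefficient at the same end. For a non-local alternating link, one has top coefficient $\pm1$ and the other has bottom coefficient $\pm1$ \cite[Theorem 1.2 and Lemma 5.1]{BS}. Hence the sum is not alternating.
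\end{example}

\subsection{The integral homology}

\begin{proposition}\label{prop:qathin}
If $(L,\kappa)$ is quasi-alternating, then $\Kh_\kappa(L)$ is supported on $j-2i=-\sigma_\kappa\pm1$ over every field.
\end{proposition}

\begin{proof}
Put $\hat\delta=j-2i-n_+=\#\{\text{circles}\}-2\deg-|K|$. The claim is that the homology lies on $\hat\delta=-\hat\sigma(D)\pm1$. This does not depend on the orientation or, by Lemma \ref{lem:invariance}, on the diagram.

Let $D$ be as in Definition \ref{def:qa}(1). Its $\kappa$-states are those which separate the black corners at each one-sided loop. Resolving those loops in this way gives a diagram $D'$ in a disk, which Reidemeister I moves reduce to the boundary of a black disk. So the claim holds for $D'$. If $k$ of the one-sided loops are positive, then $C_\kappa(D)$ is $C_\kappa(D')$ with $\hat\delta$ lowered by $k$, and $\hat\sigma(D)=\hat\sigma(D')+k$. So the claim holds for $D$.

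Now let $e$ be a crossing as in Definition \ref{def:qa}(2). All three determinants are nonzero, so all black regions of the three diagrams are disks. In particular, $e$ is not a loop, and the resolutions have Tait graphs $G-e$ and $G/e$. If the weight of $e$ is scaled by $r\ge0$, the Goeritz form has determinant $\tau(G-e)+r\omega_e\tau(G/e)$. Additivity of $\dk$ says that the two terms have the same sign, so this never vanishes. Comparing $r=1$ with $r=0$ and with large $r$ gives
\[
\sig(G)=\sig(G-e)=\sig(G/e)+\omega_e.
\]
For either sign of $e$, it follows that $\hat\sigma(D_A)=\hat\sigma(D)$ and $\hat\sigma(D_B)=\hat\sigma(D)-1$. The complex $C_\kappa(D)$ has $C_\kappa(D_B)$ as a subcomplex, with $\hat\delta$ lowered by one, and $C_\kappa(D_A)$ as the quotient. The long exact sequence completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rp3}]
Orient every arc. By \S\S\ref{ss:rp3}--\ref{ss:thin}, the rings $\widetilde A_K$ form a complex $\widetilde C$ over $\Z[h]$, with a summand $\widetilde C_\kappa$ from which $C_\kappa$ is obtained by (\ref{eq:basechange}). We verify the hypotheses of Lemma \ref{lem:thin}.

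Let $\overline C=\widetilde C_\kappa/(h)=C_\kappa/X_pC_\kappa$. The subcomplex $X_pC_\kappa$ is a copy of $\overline C$ with $j$ lowered by two, so there is a long exact sequence with connecting maps $H^{i,j}(\overline C)\to H^{i+1,j+2}(\overline C)$. Work over a field, and suppose that $H(\overline C)$ is nonzero on the diagonal $j-2i=\delta$. Looking at the largest and smallest $i$ which occur there, we see that $H(C_\kappa)$ is nonzero on both diagonals $\delta$ and $\delta-2$. Proposition \ref{prop:qathin} forces $\delta=1-\sigma$. Since this holds over every field, $H(\overline C;\Z)$ is free and lies on that diagonal. Taking Euler characteristics gives the stated formula for $\Theta$.

The commuting idempotent chain maps $y_a$ split $\widetilde C/(h-1)$ into summands. Since reversing $a$ exchanges $y_a$ and $1-y_a$, the summands are indexed by the ways to orient the arcs with the direction of $p$ fixed. Each has one generator for every state whose circles are coherently oriented. Suppose that at some crossing the four ends point alternately in and out. Then both resolutions there are coherent, the edges in that direction are merges or splits with coefficient $\pm1$, and the summand is acyclic. In any other nonzero summand, the arcs form an orientation $o$ of $L$, and there is a single generator, at the oriented resolution of $o$. So the homology is free on these orientations.

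Suppose that $o$ reverses the sublink $L'$. Its generator has $i=n_-(o)-n_-=2\lk(L',L-L')$. Each oriented smoothing changes the number of components by one, so its state has $\ell+|E|$ circles mod 2. Hence that state has $j\equiv i+\ell$. The summand $C_\kappa$ has $j\equiv\sigma+1$, by Proposition \ref{prop:qathin} and because $\dk\ne0$. This gives the stated formula for $\Pi$, and Lemma \ref{lem:thin} applies.

Finally, every region of a connected diagram of a non-local link is a disk. If the diagram is alternating, then for either coloring all edges of $G$ have the same sign, and $\dk$ counts spanning trees by (\ref{eq:det}). This count is additive under deleting and contracting an edge which is neither a bridge nor a loop. Both operations keep $G$ connected and keep the black regions disks. By induction, $(L,\kappa)$ is quasi-alternating.
\end{proof}

\begin{example}
For $3_1\subset\RP^3$, the two colorings give $(\Theta,\Pi,\sigma)=(u^{-2}+u^{-1}+1,\,1,\,0)$ and $(1+u,\,0,\,1)$. The homology is $\mathsf K(-2,0)\oplus\mathsf P(0,0)\oplus\mathsf K(0,1)$, as pictured in the introduction.
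\end{example}

\section{The local Tutte polynomial}\label{s:tutte}

From now on, $\pi_1(\Sigma)$ is infinite, $D\subset\Sigma$ is alternating, and $G=G_-$. The graph $G$ is connected because $D$ is. A state $K$ is a spanning subgraph of $G$, and its black surface $B_K$ is the subsurface that it spans. We identify the components of $K$ with those of $B_K$. A component is \emph{local} if it lies in a disk or, equivalently, if its fundamental group maps trivially to $\pi_1(\Sigma)$. Subsets of local sets are local, and joining two local components by a bridge gives a local component. Since $D$ is connected, a local region is a disk. So if some black region is not a disk, then there are no local sets, and $\Theta_-=\Pi_-=0$.

\begin{example}
Let $D$ be the closure of the negative two-strand braid with $n$ crossings in the annulus. Then $G$ is an essential $n$-cycle, and only $F=\varnothing$ contributes to (\ref{eq:theta}). We find
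\[
\theta_G=x+\dots+x^{n-1},\qquad \sigma_-=n-1,\qquad \Theta_-=u^{-2}+\dots+u^{-n}.
\]
Also $\Pi_-=u^{-n}$ for even $n$ and $\Pi_-=0$ for odd $n$, while $\Theta_+=0$. By comparison, the myopic Tutte polynomial of \cite{BS} restricts the state sum for $T_G$, rather than the convolution formula, to local sets. Here it equals $1+x+\dots+x^{n-1}$.
\end{example}

\begin{remark}
If overpasses and underpasses alternate along a connected diagram, then the required coloring exists near the diagram, but it might not extend over the regions which are not disks. In that case one may replace $\Sigma$ by the union of a regular neighborhood of the diagram and the disk regions. This does not change the complex, so Theorem \ref{thm:main} covers these diagrams too.
\end{remark}

Every trivial circle bounds a unique disk. We call it \emph{black} or \emph{white} according to the color just inside that disk. A local component of $B_K$ is a disk with holes, whose outer boundary is black and whose other boundary circles are white. A non-local component has no black boundary circle. Thus the number $b(K)$ of black circles equals the number of local components. Let $b'(K)$ be the number of white circles. Then $m=\chi_--|K|-b(K)+b'(K)$, so
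\begin{equation}\label{eq:lambda}
j-2i=2\lambda+m-\sigma_--1,\qquad\text{where}\quad\lambda:=b(K)-\deg.
\end{equation}
In words, $\lambda$ is the number of black circles labeled $1$ minus the number of white circles labeled $X$. Mirroring exchanges the colors, so duality replaces $(\lambda,m)$ by $(-\lambda,\chi(\Sigma)-m)$.

\begin{lemma}\label{lem:m}
The differential preserves $m$ and lowers $\lambda$ by one.
\end{lemma}

\begin{proof}
It suffices to show that $b-b'$ drops by one along each edge of type (a)--(d). The new band lies in the white surface of $K$. If it meets a white circle, then it lies in the disk of that circle.

In case (a), it follows that one of the two circles is black. The merged circle is isotopic to the other one, with black on the same side. In case (c), it follows that the trivial circle is black. In both cases $b$ drops by one and $b'$ is unchanged. Cases (b) and (d) are the same with the edge reversed and the colors exchanged.
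\end{proof}

For each crossing $e$, choose a white corner, let $a,a'$ be the two arcs bounding it, and put
\[
\xi_e=X_a-X_{a'}.
\]
Let $\Gamma_K$ be the graph with one vertex for each trivial circle of $K$ and one further vertex $*$, which stands for all the essential circles. Its edge set is $E$, with $e$ joining the circles through $a$ and $a'$. If $e\in K$, then $e$ is a loop of $\Gamma_K$, and $\xi_e$ vanishes on $C(K)$. If $e\notin K$, then $e$ joins the two circles which its band would connect.

\begin{lemma}\label{lem:rank}
For $K\subseteq H\subseteq E$, let $b(K,H)$ be the number of components of $H$ which contain no non-local component of $K$. Then the rank of $H$ in the cycle matroid of $\Gamma_K$ is $b(K)-b(K,H)$.
\end{lemma}

\begin{proof}
A white circle $c$ lies on a component of $B_K$. Let $\beta(c)$ be the black circle of that component if it is local, and $*$ otherwise. Identify each $c$ with $\beta(c)$, treating outer circles before the circles they enclose. When $c$ is reached, no edge and no earlier identification connects a circle in the closed disk of $c$ to a vertex outside that disk. Since $\beta(c)$ is outside, each identification joins two different components of the graph, and so preserves the cycle matroid.

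The final graph is $G/K$ with all non-local components identified to $*$. It has $b(K)+1$ vertices, and its spanning subgraph $H$ has $b(K,H)+1$ components.
\end{proof}

\section{Convolution complexes and Khovanov homology}\label{s:convolution}

\subsection{The convolution complex}

For $K\subseteq H\subseteq E$, define
\[
V(K,H)=C(K)\Big/\sum_{e\in H}\xi_e\,C(K).
\]
This is a free abelian group, since the relations only identify variables with each other or with zero. Enlarging $H$ gives a quotient map, and enlarging $K$ gives a map induced by $d_e$. All these maps commute, because the $\xi_e$ commute with the edge maps. Moreover, $V(K,K)=C(K)$, so each edge map factors as
\[
C(K)=V(K,K)\longrightarrow V(K,K+e)\longrightarrow V(K+e,K+e)=C(K+e).
\]

\begin{definition}
The \emph{convolution complex} of $D$ is
\[
N=\bigoplus_{K\subseteq F\subseteq H}V(K,H),
\]
where the summand $(K,F,H)$ has homological degree $|K|+|H-F|-n_-$. The differential adds an edge to $H$ by the quotient map, adds an edge of $F$ to $K$ by $d_e$, or removes an edge of $F-K$ from $F$ by $-\mathrm{id}$. For a fixed ordering of $E$, a term involving $e$ is multiplied by $(-1)^k$, where $k$ is the number of edges of $K\cup(H-F)$ preceding $e$.
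\end{definition}

The gradings $j,s,m$ are inherited from $C(K)$. Equation (\ref{eq:lambda}) continues to hold if we put
\begin{equation}\label{eq:lambdaN}
\lambda=b(K)-\deg-|H-F|.
\end{equation}

\begin{lemma}\label{lem:qi}
There is a grading-preserving quasi-isomorphism $N\to C(D)$ which commutes with every $X_a$.
\end{lemma}

\begin{proof}
Given chain maps $V_0\xrightarrow{f}V_1\xrightarrow{g}V_2$, consider the cone of
\[
\begin{pmatrix}f&-1\\0&g\end{pmatrix}\colon V_0\oplus V_1\longrightarrow V_1\oplus V_2.
\]
It maps onto the cone of $gf$, by $(1,0)$ on the source and $(g,1)$ on the target. The kernel is the cone of an isomorphism, so this map is a quasi-isomorphism.

Now $V$ is a commutative diagram indexed by $\{0<1<2\}^E$, where the coordinate $e$ is $0$, $1$, or $2$ according as $e\notin H$, $e\in H-K$, or $e\in K$. Taking the cone of $gf$ in every coordinate gives $C(D)$. Taking the larger cone in every coordinate gives $N$, with $e\in F$ marking the source and target of the entry $g$. Apply the first paragraph one coordinate at a time.
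\end{proof}

The differential never enlarges $F$. So $N$ is filtered, with one graded piece $N_F$ for each $F\subseteq E$, and the summands with $F$ local form a subcomplex $N_{\loc}$. The piece $N_F$ is the total complex of the cube of pairs $(K,H)$ with $K\subseteq F\subseteq H$.

For $K_0\subseteq K_1\subseteq F$, let $N_F[K_0,K_1]$ be the face of this cube on which $K_0\subseteq K\subseteq K_1$. We call the edges in $K_1-K_0$ \emph{free}. Each free edge gives a short exact sequence
\begin{equation}\label{eq:ses}
0\to N_F[K_0+e,K_1]\to N_F[K_0,K_1]\to N_F[K_0,K_1-e]\to0.
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $e$ be a free edge. Suppose that whenever $K_0\subseteq K\subseteq K_1-e$, the edge $e$ joins two different components of $K$, at least one of which is local. Then $N_F[K_0,K_1]$ is the cone of an isomorphism.
\end{lemma}

\begin{proof}
Each such $d_e$ is of type (a), so it identifies $C(K)/\xi_eC(K)$ with $C(K+e)$. Since $e\in F\subseteq H$, the map $V(K,H)\to V(K+e,H)$ is an isomorphism.
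\end{proof}

\subsection{Non-local pieces}

Call a complex \emph{low} if its homology vanishes for $\lambda\ge1$, with coefficients in every abelian group. An extension of low complexes of free abelian groups is low. We will show that $N_F$ is low when $F$ is not local.

Let $\Gamma$ be a graph with a distinguished vertex $*$. Put $A_\Gamma=\Z[X_c]/(X_c^2,X_*)$, with one variable for each vertex, and put $\xi_e=X_c-X_{c'}$ for an edge $e=cc'$. Let $\Ch(\Gamma)$ be the total complex of the cube which assigns $A_\Gamma/(\xi_e:e\in S)$ to each set $S$ of edges. A monomial at $S$ has \emph{weight} $\deg+|S|$. This is a pointed version of the chromatic complex of Helme-Guizon--Rong \cite{HGR}, and the next lemma is a version of the support bound in \cite{HGPR}.

\begin{lemma}\label{lem:chromatic}
With any coefficients, $\Ch(\Gamma)$ has no homology in weights less than $\rk\Gamma$.
\end{lemma}

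\begin{proof}
We induct on the number of edges, the case of no edges being clear. For any edge $e$, the complex has $\Ch(\Gamma/e)$ as a subcomplex, with weights raised by one, and $\Ch(\Gamma-e)$ as the quotient. If $e$ is not a bridge, then $\rk(\Gamma-e)=\rk\Gamma$ and $\rk(\Gamma/e)\ge\rk\Gamma-1$, so we are done.

Otherwise $\Gamma$ is a forest, and it has a leaf $c\ne*$, with edge $e$. Then $\Ch(\Gamma-e)=\Ch(\Gamma/e)\oplus X_c\Ch(\Gamma/e)$, and the first summand maps isomorphically to the subcomplex. After cancelling, we are left with $\Ch(\Gamma/e)$ with weights raised by one.
\end{proof}

We have $N_F[K,K]=U_K\otimes\Ch(\Gamma_K/F)$, and by (\ref{eq:lambdaN}) the grading $\lambda$ is $b(K)$ minus the weight. Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:rank}
\rk(\Gamma_K/F)=b(K,F)-b(K,E).
\end{equation}
Since $G$ is connected, $b(K,E)$ is $1$ if $K$ is local and $0$ otherwise.

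\begin{lemma}\label{lem:anchored}
Suppose that $K_0$ is not local, and that each component of $K_1$ either contains a non-local component of $K_0$ or has the same vertices as a component of $F$. Then $N_F[K_0,K_1]$ is low.
\end{lemma}

\begin{proof}
We induct on the number of free edges. If $K_0=K_1=K$, the hypotheses give $b(K,F)=b(K)$ and $b(K,E)=0$. So $\rk(\Gamma_K/F)=b(K)$, and Lemma \ref{lem:chromatic} applies.

For any free edge $e$, the pair $(K_0+e,K_1)$ satisfies the hypotheses. If $(K_0,K_1-e)$ does too, we are done by (\ref{eq:ses}). So assume that it does not, for every free $e$. Then every free edge is a bridge of $K_1$, and one of its two sides contains no non-local component of $K_0$. That side consists of local components of $K_0$ joined by bridges, so it is local. Now Lemma \ref{lem:bridge} applies.
\end{proof}

\begin{proposition}\label{prop:nonlocal}
If $F$ is not local, then $N_F$ is low.
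\end{proposition}

\begin{proof}
We show that $N_F[K_0,K_1]$ is low whenever $K_1$ is non-local and its components have the same vertex sets as those of $F$. The proposition is the case $(K_0,K_1)=(\varnothing,F)$. We induct on the number of free edges.

By Lemma \ref{lem:anchored}, we may assume that $K_0$ is local. In particular, the black regions are disks, so $G$ is embedded in $\Sigma$. For every free edge $e$, the complex $N_F[K_0+e,K_1]$ is low by induction. By (\ref{eq:ses}), we are done if $N_F[K_0,K_1-e]$ is low for some $e$. This holds by induction if $e$ is not a bridge of $K_1$ and $K_1-e$ is non-local. So we may assume that
\begin{equation}\label{eq:critical}
K_1-e\text{ is local for every free edge $e$ which is not a bridge of }K_1.
\end{equation}
There is such an edge, since $K_0$ is local and $K_1$ is not. Fix one and call it $e$.

\medskip
\noindent\textit{Case I: there is another free edge $f$.} Suppose that $f$ lies on a cycle of $K_1-e$. By (\ref{eq:critical}), this cycle is nullhomotopic and $K_1-f$ is local. The fundamental group of the component of $K_1$ containing $f$ is generated by this cycle and loops in $K_1-f$. So $K_1$ is local, a contradiction. Hence $f$ is a bridge of the local set $K_1-e$, and $N_F[K_0,K_1-e]$ is low by Lemma \ref{lem:bridge}.

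\medskip
\noindent\textit{Case II: $K_1=K_0+e$.} Write $K=K_0$. The band of $e$ joins a local component of $K$ to itself and makes it non-local. It cannot lie in a hole of that component, so both of its ends are on the black circle $c$. The disk of $c$ together with the band is an annulus or a M\"obius band with essential core. Its boundary is essential, as $\Sigma\ne\RP^2$. Thus $d_e$ is of type (c), with image $\eta\otimes A_K/(X_c)$.

The vector $\eta$ is primitive, so we can write $U_{K_1}=\Z\eta\oplus U'$. Ignoring the grading $s$, this gives
\[
N_F[K,K_1]\cong\Ch(\Gamma')\oplus\big(U'\otimes\Ch(\Gamma_{K_1}/F)\big),
\]
where $\Gamma'$ is $\Gamma_K/F$ with a new edge from $c$ to $*$. The second summand is a summand of $N_F[K_1,K_1]$, so it is low by Lemma \ref{lem:anchored}. On the first, $\lambda$ is $b(K)$ minus the weight, since $b(K_1)=b(K)-1$. The state $K$ has no essential circles, so $*$ is isolated in $\Gamma_K$, and the new edge increases the rank. Since $b(K,F)=b(K)$ and $b(K,E)=1$, Equation (\ref{eq:rank}) gives $\rk\Gamma'=b(K)$. By Lemma \ref{lem:chromatic}, the first summand is low as well.
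\end{proof}

\subsection{Local pieces}

The complex $N_\loc$ lies in $(s,m)=(0,0)$. On local states, the Khovanov cube consists of planar merges and splits, so it still commutes when $X_c^2=t$. We may therefore replace each $V(K,H)$ in $N_\loc$ by the free $\Z[h]$-module $\widetilde A_K/(\xi_e:e\in H)$, noting that $\xi_e=y_{a'}-y_a$. The result is a complex $\widetilde N_\loc$, from which $N_\loc$ is recovered by (\ref{eq:basechange}).

\begin{proposition}\label{prop:local}
The complex $\widetilde N_\loc$ satisfies the hypotheses of Lemma \ref{lem:thin} with $(\Theta,\Pi,\sigma)=(\Theta_-,\Pi_-,\sigma_-)$. In particular, $H(N_\loc)\cong\cE(\Theta_-,\Pi_-,\sigma_-)$.
\end{proposition}

\begin{proof}
We may assume that there is a local set, so that $\chi_-=v(G)$. We first compute the homology of $\widetilde N_\loc/(h)=N_\loc/X_pN_\loc$.

Fix a local $F$, and consider faces of $N_F$ given by $K_0\subseteq K\subseteq K_1$ and $H_0\subseteq H\subseteq H_1$. Starting from the whole cube, split a face in two along any edge which is neither a bridge nor a loop of the minor $K_1/K_0$, or of the minor $H_1/H_0$. This carries out the deletion-contraction computations of $T_F$ and $T_{G/F}$. It filters $N_F$ by faces in which both minors consist of bridges and loops.

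If $K_1/K_0$ has a bridge, then the face is the cone of an isomorphism by Lemma \ref{lem:bridge}. If $H_1/H_0$ has a loop $e$, then adding $e$ to $H$ never changes its rank in $\Gamma_K$, by Lemma \ref{lem:rank}. So $\xi_e$ already vanishes on $V(K,H)$, and the face is again the cone of an isomorphism. These isomorphisms are $X_p$-linear, so both kinds of faces are acyclic modulo $X_p$.

In each remaining face, $K_1/K_0$ consists of $l$ loops and $H_1/H_0$ consists of $k$ bridges, for some $k$ and $l$. These faces correspond to the monomials $x^ky^l$ of $T_{G/F}(x,0)T_F(0,y)$, counted with multiplicity. In such a face, every $K$ connects the same vertices as $F$, so $\xi_e$ vanishes on $C(K)$ for all $e\in F$ by Lemma \ref{lem:rank}. Also, $H-F$ is a forest in $G/K$. Merging along that forest gives isomorphisms
\[
V(K,H)\cong C(K\cup(H-F)),
\]
which respect the maps and the gradings. The face is thereby identified with the Khovanov cube of a partial resolution of $D$, in which $|K_0|+|H_0-F|=v(G)-1-k$ crossings have been $B$-resolved.

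This partial resolution lies in a disk, since $K_1\cup(H_1-F)$ is connected and local. Its Tait graph has $k$ bridges and $l$ loops, so it is an unknot diagram with $k$ positive and $l$ negative nugatory crossings. By invariance of the classical reduced homology, the face has homology $\Z$ modulo $X_p$, lying in
\[
i=(v(G)-1-k)+l-n_-=w+\sigma_--k+l,\qquad j-2i=2-v(G)+n_+=1-\sigma_-.
\]
All these classes, for all $F$, lie on one diagonal, so no differentials connect them. This proves hypothesis (1), with $\Theta=\Theta_-$.

For hypothesis (2), the idempotents $y_a$ split $\widetilde N_\loc/(h-1)$ according to the labelings of the arcs by $\{0,1\}$ with $y_p=0$. For a fixed labeling, the triple $(K,F,H)$ contributes $\Z$ if the label is constant on each circle of $K$ and $\xi_e=0$ for all $e\in H$. Otherwise it contributes nothing.

Suppose that the four ends at some crossing $e$ have the same label. Then $e$ imposes no condition, and adding $e$ to $H$ or to $K$ has coefficient $\pm1$. So each graded piece of the summand is acyclic. If there is no such crossing, then $H-K$ must be empty, and at most one resolution is allowed at each crossing. The summand is then either zero or a single $\Z$, at $K=F=H$ a local bipartite state. Each local bipartite state arises from exactly one labeling, since $D$ is connected. This proves hypothesis (2), with $\Pi=\Pi_-$.
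\end{proof}

\subsection{The homology of an alternating link}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $C=C(D)$ and $\cE_\pm=\cE(\Theta_\pm,\Pi_\pm,\sigma_\pm)$, and let $H_\lambda$ denote homology in a fixed degree $\lambda$. By Proposition \ref{prop:nonlocal}, the quotient $N/N_\loc$ is low. By Lemma \ref{lem:qi}, the following statements hold with any coefficients.
\begin{enumerate}[label=(\roman*)]
\item $H_\lambda(C)=0$ for $\lambda\ge2$.
\item $H_1(N_\loc)\to H_1(C)$ is an isomorphism.
\item $H_0(N_\loc)\to H_0(C)$ is injective.
\end{enumerate}
The same holds for the mirror image, whose data $(\Theta_-,\Pi_-,\sigma_-)$ are $(\Theta_+(u^{-1}),\Pi_+(u^{-1}),-\sigma_+)$. In particular, $H_\lambda(C)=0$ for $\lambda\le-2$.

Up to homotopy, $C$ is a direct sum of homogeneous complexes $\Z$ and $\Z\xrightarrow{n}\Z$, with $n$ a prime power. The vanishing above holds with all coefficients, so all their terms have $|\lambda|\le1$. The summands with a term in $\lambda=1$ are determined by the graded groups $H_1(C;\Z/k)$ for $k\ge0$. By (ii), they are the same as for $N_\loc$, whose homology is $\cE_-$ by Proposition \ref{prop:local}. Dually, the summands with a term in $\lambda=-1$ are the same as for a free complex with homology $\cE_+$. No summand is of both kinds, and every other summand is a copy of $\Z$ in $\lambda=0$.

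Thus $\Kh(L;\Z)$ and $\cE_-\oplus\cE_+$ can differ only in their ranks in $\lambda=0$. It remains to show that the first rank is at least the second in each degree $(i,s,m)$. Consider
\[
H_1(C;\F)\xrightarrow{X_p}H_0(C;\F)\xrightarrow{X_p}H_{-1}(C;\F).
\]
The first map is injective by (ii), (iii), and Lemma \ref{lem:thin}. The second is surjective by duality, and the composite is zero. Hence $\dim H_0\ge\dim H_1+\dim H_{-1}$ in each degree $(i,s,m)$. For a free complex with homology $\cE_-\oplus\cE_+$, equality holds. The torsion is the same in both cases, so the inequality of ranks follows. The excess is a free abelian group $M$ in $\lambda=0$, which by (\ref{eq:lambda}) is the diagonal $j-2i=m-\sigma_--1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
The first statement is \cite{Shu} for $S^2$ and $\mathbb D^2$, and it follows from Theorem \ref{thm:main} when $\pi_1(\Sigma)$ is infinite. On $\RP^2$, the proof of Theorem \ref{thm:rp3} shows that each coloring whose black regions are disks is quasi-alternating. For any other coloring, a black region is a M\"obius band, so $C_\kappa=0$. Under the hypothesis of the second statement, neither Tait graph has a local set, so $\Kh(L;\Z)=M$.
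\end{proof}

\section{Two alternating links with the same bracket}\label{s:rotor}

Our examples use Tutte's rotors \cite{Tut}, which were applied to link polynomials by Anstee--Przytycki--Rolfsen \cite{APR}. Let $R$ be the following graph in a disk. It has vertices $t_1,\dots,t_4$ in cyclic order on the boundary, and a $4$-cycle $a_1a_2a_3a_4$ in the interior. Each $a_k$ is joined to $t_k$ by one edge and to $t_{k+1}$ by two parallel edges, with indices mod 4. So $R$ has $16$ edges and is invariant under a quarter turn.

Place the disk in $S^2$, and identify $t_1,t_2,t_3$ to a single vertex $o$ through its complement. This gives a graph $G\subset S^2$ with six vertices. Let $f_{12},f_{23},f_{31}$ be the faces containing the corners at $o$ between the indicated pairs of vertices. Take the alternating diagram with $G_-=G$, and orient it. Removing disks from $f_{31}$ and $f_{12}$ turns it into an annular diagram $D_1$. Removing disks from $f_{31}$ and $f_{23}$ instead gives $D_2$. We embed each annulus in $\Sigma$ as a neighborhood of one fixed essential two-sided simple closed curve, and color the rest of $\Sigma$ white.

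A set $K$ of edges partitions $\{1,2,3\}$ according to which of $t_1,t_2,t_3$ it connects in $R$. Call this partition $\pi(K)$. Then $K$ is local for $D_1$ exactly when $\pi(K)$ is $1|2|3$ or $1|23$. It is local for $D_2$ exactly when $\pi(K)$ is $1|2|3$ or $12|3$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The two diagrams come from the same diagram on $S^2$, so they have the same writhe, linking numbers, and $\sigma_-$. They also have the same $\sigma_+=\sigma_-+2-\chi(\Sigma)$.

For a partition $\pi$, let $Z_\pi=\sum_{\pi(K)=\pi}x^{|K|}y^{k_R(K)}$, where $k_R(K)$ is the number of components of $K$ in $R$. The quarter turn takes the sets connecting $t_1$ to $t_2$ to the sets connecting $t_2$ to $t_3$. Hence $Z_{12|3}+Z_{123}=Z_{1|23}+Z_{123}$. So there is an involution of the states which preserves $|K|$ and $k_R$, exchanges the types $12|3$ and $1|23$, and fixes all other states. It takes the local states of $D_1$ to those of $D_2$.

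In $G$, the set $K$ has $k_G=k_R-|\pi(K)|+1$ components, and its state has $2k_G+|K|-6$ circles. So the involution preserves the number of circles. Only the component of $o$ can be non-local, so a non-local state has exactly two essential circles, both parallel to the core of the annulus. Every state has $m=0$. The state sums of $D_1$ and $D_2$ therefore agree term by term, and they have the same skein bracket and the same graded Euler characteristic.

For both diagrams, $\Theta_+=0$. By Theorem \ref{thm:main}, the homology over $\F$ on the diagonal $j-2i=1-\sigma_-$ has Poincar\'e polynomial $\Theta_-$. So it suffices to show that $\theta_G(u^{-1},u)$ has different degrees for the two embeddings. All coefficients in (\ref{eq:theta}) are non-negative, so no terms cancel. We write $b_1$ for the first Betti number of a graph.

For $D_2$, let $F$ consist of all edges within $\{o,a_1,a_4\}$ and within $\{a_3,t_4\}$. It is local, since it has no edge at $t_3$. It has no bridges and has $b_1(F)=5$, so $T_F(0,y)$ has degree $5$. The graph $G/F$ is a triangle with multiple edges, so $T_{G/F}(x,0)=x^2+x$. Thus $\theta_G$ contains $xy^5$, and $\theta_G(u^{-1},u)$ has degree at least $4$.

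For $D_1$, let $F$ be a local set with $T_{G/F}(x,0)\ne0$, and let $S$ be the vertex set of its component containing $o$. Since $G/F$ has no loops, $F$ contains every edge within $S$. Locality forces $a_1\notin S$, because of the path $t_1a_1t_2$. It also prevents $S$ from containing both $a_3$ and $a_4$, because of the path $t_3a_3a_4t_1$. Now $b_1(F)\le b_1(G[S])+b_1(G-S)$, and the possibilities are as follows.
\[
\begin{array}{l|c|c}
 & b_1(G[S]) & b_1(G-S)\\ \hline
a_3\in S\subseteq\{o,a_2,a_3,t_4\} & \le4 & 0\\
a_4\in S\subseteq\{o,a_2,a_4,t_4\} & \le3 & \le1\\
S=\{o,a_2\} & 2 & 2\\
S=\{o\} & 0 & 3
\end{array}
\]
Hence $T_F(0,y)$ has degree at most $4$. Since $G/F$ has an edge, $T_{G/F}(x,0)$ is divisible by $x$. So $\theta_G(u^{-1},u)$ has degree at most $3$, and the two homologies differ.
\end{proof}

\end{document}
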